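\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\HD}{\mathcal{H}_D}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}

\title{Betti numbers as ranks of the averaged response\\
for an anisotropic Dirac system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maxwell's equations for an anisotropic medium on a compact oriented
$3$-manifold with boundary extend to a system of Dirac type. Krupchyk, Kurylev
and Lassas proved that the response operator of this system on any open piece
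of the boundary determines the Betti numbers of the manifold. We give a short
proof: the time average of the response to a pulse is a bilinear form of finite
rank, and in each degree this rank is a Betti number. No inner products of
waves have to be reconstructed, and the sources and the observations may lie
on disjoint sets.
\end{abstract}

\section{Introduction}

In the inverse problem of electrodynamics one tries to learn about a body from
fields generated and observed on its surface. If the body is a $3$-manifold
$M$, its permittivity and permeability are described by two Riemannian metrics
$g_\epsilon$ and $g_\mu$, with Hodge operators $*_\epsilon$ and $*_\mu$. The
electric $1$-form $E$ and the magnetic $2$-form $B$ then satisfy
\begin{equation}\label{eq_maxwell}
\p_tE=*_\epsilon d*_\mu B,\qquad \p_tB=-dE.
\end{equation}
With two further unknowns, of degrees $0$ and $3$, these equations become a
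system of Dirac type, known as the complete Maxwell system. Its response
operator sends the tangential boundary values of a wave to the normal ones.

For conformal $g_\epsilon$ and $g_\mu$, the manifold itself was reconstructed
from time domain measurements in \cite{KLS}; see \cite{KL} for the
reconstruction of Dirac operators and for index formulae. These papers use the
boundary control method \cite{BK}, which rests on sharp unique continuation for
hyperbolic equations. For static measurements on the whole boundary, with a
single metric, the Betti numbers were expressed through Dirichlet-to-Neumann
maps on forms in \cite{BS} and, more directly, in \cite{SS}.

The case of two unrelated metrics was treated by Krupchyk, Kurylev and Lassas.
Their main theorem \cite[Theorem 2.4]{KKL} says that the response operator of
the complete system on an open set $\Gamma\subset\p M$ determines the Betti
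numbers of $M$. They first recover the inner products of waves inside $M$ by
deriving and solving four inhomogeneous wave equations in two time variables.
Next they prove a controllability theorem for the projections of the waves
onto harmonic fields, using unique continuation for elliptic systems. Finally
they average the inner products in time and run a Gram--Schmidt process on a
dense sequence of sources. We know of no simpler proof in the literature.

In this paper we average the measured signal itself. Green's formula shows that
the average is a sum of products of boundary values of harmonic fields, and
the Betti numbers are read off as ranks. The recovery of inner products and
the orthogonalization disappear. We need neither the ellipticity of the Dirac
operator nor the discreteness of its spectrum, and unique continuation is used
only for scalar harmonic functions. The argument also allows the waves to be
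observed away from their sources.

Two ideas are taken from \cite{KKL}: time averaging isolates the harmonic
fields, and unique continuation makes them visible from $\Gamma$. Our formula
is a time domain version, at frequency zero, of the known fact that the
residue of a Dirichlet-to-Neumann map at an eigenvalue has rank equal to the
multiplicity. See \cite{BR} for scalar operators with partial data, and
\cite{KKLM} for the passage between dynamical and spectral data.

Section 2 fixes the notation and states the theorem, and Section 3 proves it.
Section 4, which is not needed for the proof, concerns a separate statement of
\cite{KKL} on the uncompleted system \eqref{eq_maxwell}. Of that statement we
prove only a special case.

\section{Preliminaries and statement of the main result}

\subsection{The complete Maxwell system}

Throughout, $M$ is a compact, connected, oriented smooth $3$-manifold with
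nonempty boundary, and $g_\epsilon$, $g_\mu$ are arbitrary smooth metrics on
it. We write $\Omega(M)=\bigoplus_k\Omega^k(M)$ for the real forms that are
smooth up to the boundary, and $i:\p M\to M$ for the inclusion. Put
$\star_k=*_\mu$ for even $k$ and $\star_k=*_\epsilon$ for odd $k$. For
$k$-forms $a,b$ set
\[
(a,b)=\int_M a\wedge\star_kb,\qquad
\delta a=(-1)^k\star_{k-1}d\star_ka,\qquad
\bt a=i^*a,\qquad \bn a=i^*(\star_ka).
\]
Forms of different degrees are declared orthogonal. On the boundary we use the
pairing $\langle\varphi,\theta\rangle=\int_{\p M}\varphi\wedge\theta$, in which
only the part of degree two is integrated. Since $\star_k^2=1$, we have
$\delta^2=0$, and Stokes' theorem reads
\begin{equation}\label{eq_stokes}
(da,b)-(a,\delta b)=\langle\bt a,\bn b\rangle,\qquad a,b\in\Omega(M).
\end{equation}
The complete Maxwell system is $(\p_t+D)\omega=0$, where $D=d-\delta$.

\subsection{Function spaces}

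We recall the standard facts that give meaning to the direct problem. Let
$H(d)$ and $H(\delta)$ consist of the forms $w\in L^2$ with $dw\in L^2$ and
$\delta w\in L^2$, respectively. The space $\Omega(M)$ is dense in both, and
\eqref{eq_stokes}, with the other argument smooth, defines $\bt$ on $H(d)$ and
$\bn$ on $H(\delta)$; see \cite{Paq}. Let $A$ be the operator $D$ with domain
\[
\dom(A)=\{w\in H(d)\cap H(\delta):\bt w=0\}.
\]
Two applications of \eqref{eq_stokes} give Green's formula
\begin{equation}\label{eq_green}
\langle\bt v,\bn w\rangle=(Dv,w)+(v,Aw),\qquad v\in\Omega(M),\ w\in\dom(A).
\end{equation}
The next lemma is a general property of Hilbert complexes, cf.\ \cite{BL}.

\begin{lem}\label{lem_skew}
The operator $A$ is skew-adjoint, and $\ker A=\bigoplus_k\HD^k$, where
\[
\HD^k=\{\eta\in L^2(M,\Lambda^kT^*M):\ d\eta=0,\ d\star_k\eta=0,\ \bt\eta=0\}.
\]
\end{lem}

\begin{proof}
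Let $d_0$ be $d$ restricted to $\{w\in H(d):\bt w=0\}$. By the definition of
$\bt$, it is the adjoint of $\delta|_{\Omega(M)}$. Hence $d_0$ is closed,
$d_0^*$ is $\delta$ on $H(\delta)$, and $\delta^2=0$ gives
$\ran d_0\subset Z:=\ker d_0$. Thus $d_0$ restricts to a closed, densely
defined operator $S$ from $Z^\perp$ to $Z$, and
\[
A=d_0-d_0^*=\begin{pmatrix}0&S\\-S^*&0\end{pmatrix}
\quad\text{on } Z\oplus Z^\perp .
\]
This operator is skew-adjoint, with kernel $\ker d_0\cap\ker d_0^*$.
\end{proof}

\subsection{Betti numbers and harmonic fields}

Let $\beta_k(M)=\dim H^k(M;\R)$. Note that $\beta_3(M)=0$, as $M$ is connected
and has a boundary. We use two classical theorems.

\begin{itemize}
\item[(H)] \emph{The Hodge--Morrey--Friedrichs theorem} \cite[Chapter 2]{Sch}.
The elements of $\HD^k$ are smooth up to the boundary, and
$\eta\mapsto[\star_k\eta]$ is an isomorphism of $\HD^k$ onto $H^{3-k}(M;\R)$.

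\item[(U)] \emph{Unique continuation} \cite{Aro}. A harmonic function on a
connected smooth Riemannian manifold that is constant on a nonempty open set
is constant.
\end{itemize}
The definition of each $\HD^k$ involves only one of our two metrics, so (H) is
the usual Riemannian statement about Dirichlet harmonic fields.

\subsection{Boundary data and the main result}

Let $\Gamma,\Gamma'\subset\p M$ be nonempty open sets, and let
$\Omega_0(\Gamma)=\bigoplus_k\Omega_0^k(\Gamma)$ be the smooth forms on $\p M$
with compact support in $\Gamma$. For
$f\in C_0^\infty(\R_-,\Omega_0(\Gamma))$ consider the problem
\[
(\p_t+D)\omega=0,\qquad \bt\omega=f,\qquad \omega=0\ \text{ for } t\ll0 .
\]
Take any $F\in C_0^\infty(\R_-,\Omega(M))$ with $\bt F=f$. As in \cite{KKL},
the solution is given by Duhamel's formula
\begin{equation}\label{eq_duhamel}
\omega^f(t)=F(t)-\int_{-\infty}^te^{-(t-s)A}(\p_s+D)F(s)\,ds,
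\end{equation}
where $e^{-tA}$ is the unitary group provided by Lemma \ref{lem_skew}. The
integral lies in $\dom(A)$ because $F$ is smooth in time. The response operator
is
\[
R_{\Gamma,\Gamma'}f=\bn\omega^f|_{\Gamma'\times\R_-}.
\]
It also gives the response at later times, since by translation invariance
\begin{equation}\label{eq_shift}
\bn\omega^f(t)|_{\Gamma'}
=\bigl(R_{\Gamma,\Gamma'}[f(\cdot+t+1)]\bigr)(-1),\qquad t\ge0 .
\end{equation}

Fix a pulse $\chi\in C_0^\infty(\R_-)$ with $\int\chi\,dt=1$. For
$\Gamma'=\Gamma$, the first sentence of the following theorem is
\cite[Theorem 2.4]{KKL}.

\begin{thm}\label{thm_main}
The sets $\Gamma$, $\Gamma'$ and the operator $R_{\Gamma,\Gamma'}$ determine
the Betti numbers of $M$. More precisely, for $k=0,1,2$ the limit
\begin{equation}\label{eq_Q}
Q_k(\varphi,\psi)=-\lim_{T\to\infty}\frac1T\int_0^T
\langle\psi,\bn\omega^{\chi\varphi}(t)\rangle\,dt,
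\qquad \varphi\in\Omega_0^k(\Gamma),\ \psi\in\Omega_0^k(\Gamma'),
\end{equation}
exists, and the bilinear form $Q_k$ has rank $\beta_{2-k}(M)$.
\end{thm}

No boundary metric enters \eqref{eq_Q}, and the rank does not depend on how the
components of $\Gamma'$ are oriented.

\section{Proof of Theorem \ref{thm_main}}

\subsection{The averaged response}

\begin{lem}\label{lem_average}
Let $\eta_1,\dots,\eta_r$ be an orthonormal basis of $\HD^{k+1}$. Then the
limit \eqref{eq_Q} exists, and
\begin{equation}\label{eq_sum}
Q_k(\varphi,\psi)=\sum_{j=1}^r
\langle\varphi,\bn\eta_j\rangle\langle\psi,\bn\eta_j\rangle .
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\ker A$. Recall von Neumann's mean
ergodic theorem: $T^{-1}\int_0^Te^{-tA}w\,dt\to\Pi w$ for all $w\in L^2$.
Indeed, this is clear for $w\in\ker A$; for $w=Az$ the average is
$(z-e^{-TA}z)/T\to0$; and $\ker A+\ran A$ is dense, while the averaging
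operators have norm at most one.

Choose $u,v\in\Omega^k(M)$ with $\bt u=\varphi$ and $\bt v=\psi$, and write
$\omega=\omega^{\chi\varphi}$. Formula \eqref{eq_duhamel} with $F=\chi u$ shows
that $\omega(t)=e^{-tA}\omega(0)$ for $t\ge0$. Since $\Pi e^{sA}=\Pi$, it also
gives
\[
\Pi\omega(0)=-\int_{\R}\bigl(\chi'(s)\,\Pi u+\chi(s)\,\Pi Du\bigr)\,ds=-\Pi Du .
\]
By \eqref{eq_green},
\[
\langle\psi,\bn\omega(t)\rangle=(Dv,\omega(t))-\frac{d}{dt}(v,\omega(t)),
\qquad t\ge0 .
\]
Average over $[0,T]$. The last term contributes $O(1/T)$, as $\|\omega(t)\|$ is
constant, and the first tends to $(Dv,\Pi\omega(0))$. Therefore
\[
Q_k(\varphi,\psi)=(Dv,\Pi Du).
\]
For $\eta\in\ker A$, formula \eqref{eq_green} says that
$(Du,\eta)=\langle\varphi,\bn\eta\rangle$, which involves only the part of
$\eta$ of degree $k+1$. Hence
$\Pi Du=\sum_j\langle\varphi,\bn\eta_j\rangle\eta_j$. In the same way
$(Dv,\eta_j)=\langle\psi,\bn\eta_j\rangle$, and \eqref{eq_sum} follows.
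\end{proof}

\subsection{Boundary values of harmonic fields}

\begin{lem}\label{lem_unique}
Let $\eta\in\HD^m$, $1\le m\le3$. If $\bn\eta=0$ on a nonempty open set
$\Gamma\subset\p M$, then $\eta=0$.
\end{lem}

\begin{proof}
We work with the metric whose Hodge operator is $\star=\star_m$. If $m=3$, then
$\star\eta$ is a constant that vanishes on $\Gamma$. Otherwise one of $\eta$,
$\star\eta$ is a $1$-form; call it $\alpha$. Both $\alpha$ and $\star\alpha$
are smooth and closed, and both pull back to zero on $\Gamma$.

Attach a small half-ball to the interior of $M$ along an open disc in $\Gamma$,
obtaining a connected manifold $N$ without boundary. Extend the metric
smoothly, and extend $\alpha$ by zero. By Stokes' theorem, $d\alpha=0$ and
$d\star\alpha=0$ on $N$ in the sense of distributions. On each coordinate ball
we thus have $\alpha=dp$ with $d\star dp=0$, so that $p$ is a smooth harmonic
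function. By (U), if $\alpha$ vanishes on a nonempty open subset of such a
ball, it vanishes on the whole ball. The interior of the zero set of $\alpha$
is therefore closed in $N$. It contains the attached open half-ball, so it is
all of $N$.
\end{proof}

\subsection{Computation of the rank}

By Lemma \ref{lem_unique}, the forms $\bn\eta_1,\dots,\bn\eta_r$ are linearly
independent on $\Gamma$. Hence the map
\[
\Omega_0^k(\Gamma)\to\R^r,\qquad
\varphi\mapsto\bigl(\langle\varphi,\bn\eta_j\rangle\bigr)_{j=1}^r,
\]
is onto, and the same holds for $\Gamma'$. By \eqref{eq_sum}, $Q_k$ is the
Euclidean scalar product of $\R^r$ composed with these two surjections. Its
rank is therefore $r$, and $r=\beta_{2-k}(M)$ by (H). Finally, \eqref{eq_shift}
and \eqref{eq_Q} express $Q_k$ through $R_{\Gamma,\Gamma'}$. This proves
Theorem \ref{thm_main}. \qed

\section{A remark on the physical Maxwell system}

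The system \eqref{eq_maxwell} with
$\bt E=h\in C_0^\infty(\R_-,\Omega^1_0(\Gamma))$ corresponds to
$\omega=(0,E,B,0)$ and to the source $f=(0,h,-\int_{-\infty}^tdh(s)\,ds)$; see
\cite{KLS}. Its response operator is
$\widetilde R_\Gamma h=\bn B|_{\Gamma\times\R_-}$. A second result,
\cite[Theorem 2.5]{KKL}, states that $\widetilde R_\Gamma$ determines
$\beta_1(M)$.

We do not prove that statement in general. The obstacle is that $f$ need not
vanish for positive times. If $h=\chi\varphi$, then $dB=0$ and
$\bt B=-d\varphi$ for all $t\ge0$. Any $L^2$ limit of the time averages of $B$
inherits these equations, so it cannot lie in $\HD^2$ unless $d\varphi=0$. The
last step of \cite[Section 4]{KKL} appeals to the same averaging, and we do not
see how to carry it out when $d\varphi\ne0$. Closed sources give the following.

\begin{prop}
The set $\Gamma$ and the operator $\widetilde R_\Gamma$ determine the rank of
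the restriction map $H^1(M;\R)\to H^1(\Gamma;\R)$. This rank is $\beta_1(M)$
whenever the map is injective.
\end{prop}

\begin{proof}
Take $\Gamma'=\Gamma$. If $d\varphi=0$ and $h=\chi\varphi$, then
$f=(0,\chi\varphi,0)$. Thus $\widetilde R_\Gamma$ determines $Q_1$ on the
closed forms in $\Omega_0^1(\Gamma)$. By \eqref{eq_sum}, the rank of $Q_1$ on
these forms is the dimension of the space of functionals
$\langle\,\cdot\,,\bn\eta\rangle$, $\eta\in\HD^2$, restricted to them. By
Poincar\'e duality on $\Gamma$, such a functional vanishes exactly when the
class $[\bn\eta|_\Gamma]\in H^1(\Gamma;\R)$ does. This class is the restriction
of $[\star_2\eta]$, which by (H) runs through all of $H^1(M;\R)$.
\end{proof}

\end{document}
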